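\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spe}{\mathrm{sp}}

\title[Pure dimension for all nilpotent elements]{Spaltenstein varieties of pure dimension for all nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Levi subgroups of orthogonal and symplectic groups whose Spaltenstein varieties are pure dimensional for every nilpotent element, and those for which they are all Lagrangian. For arbitrary parabolic subgroups we give a sharp lower bound on the dimension of each irreducible component, and we show that special pieces meet nilradicals in pure dimension. The main tool is a minimum cut condition satisfied by every component.
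\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaltenstein varieties}

Let $P$ be a parabolic subgroup of a complex reductive group $G$, and let $\mathfrak n_P$ be the nilradical of its Lie algebra. The fiber of $\pi:T^*(G/P)\to\g$ over a nilpotent element $x$ is the Spaltenstein variety
\[
X_x^P=\{gP\in G/P\mid g^{-1}xg\in\mathfrak n_P\}.
\]
It lies in the preimage of a Slodowy slice, which is a symplectic manifold of dimension $2D$, where
\[
D=\dim G/P-\tfrac12\dim\cO_x .
\]
It is isotropic, because it is projective and the symplectic form is exact. We call $D-\dim Z$ the \emph{defect} of a subvariety $Z\subseteq X_x^P$. Thus $X_x^P$ is Lagrangian exactly when all its irreducible components have defect $0$. We count the empty set as Lagrangian.

Spaltenstein proved that $X_x^P$ is pure dimensional if $P$ is a Borel subgroup or $G=\mathrm{GL}_n$ \cite{Sp76,Sp77}, and he found a counterexample in $\mathrm{SO}_8$ \cite[11.6]{Sp82}. Li \cite{Li20} proved that $X_x^P$ is Lagrangian if $G$ is classical and all Jordan blocks of $x$ have the same parity. Wen and Wen \cite{WW26} proved that it is smooth and pure dimensional if $G$ is classical and $P$ polarizes a minimal Richardson orbit above $x$. An update to \cite{Li20} weakens the parity hypothesis further, but Section~\ref{ex-update} gives a counterexample to that extension.

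Here we make no assumption on $x$. From now on $G$ is $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. A proper Levi subgroup has the form
\[
L=\mathrm{GL}_{d_1}\times\dots\times\mathrm{GL}_{d_m}\times G_c,
\]
where $G_c$ is $\mathrm{Sp}_c$, or $\mathrm{SO}_c$ with $c\ne2$. Put $\bd=(d_1,\dots,d_m)$ and $T=\sum d_j$. The following condition will recur:
\begin{equation}\tag{$*$}
G\text{ is symplectic and }c=0,\quad\text{or}\quad G\text{ is orthogonal and }c\ge 2T-2 .
\end{equation}

\begin{thrm}\label{Main-1}
Regard $\bd$ up to order. The variety $X_x^P$ is Lagrangian for every nilpotent $x$ and every $P$ with Levi factor $L$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $G$ is orthogonal and all $d_j$ equal $1$.
\item[(ii)] $(*)$ holds, and either at most one $d_j$ exceeds $1$ or $\bd=(2,2)$.
\item[(iii)] $G$ is orthogonal, $c=0$, and $\bd$ is $(k)$, $(2,1)$ or $(2,2)$.
\end{itemize}
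It is pure dimensional for all such $x$ and $P$ if and only if one of \textup{(i)--(iii)} or one of the following holds.
\begin{itemize}
\item[(iv)] $m=1$.
\item[(v)] $G$ is orthogonal, $c=0$, and $\bd=(k,1)$.
\item[(vi)] $G$ is symplectic and $\bd=(1,1)$.
\end{itemize}
\end{thrm}

For example, Spaltenstein's theorem on Borel subgroups extends to all parabolic subgroups of $\mathrm{Sp}_{2n}$ with Levi factor $\mathrm{GL}_k\times\mathrm{GL}_1^{n-k}$.

\subsection{Special pieces}

For general $P$ we can say how far Li's conclusion fails. Let $x$ have Jordan type $\lambda=1^{w_1}2^{w_2}\cdots$. Call an integer $i\ge0$ \emph{symplectic} if it is even for $G$ orthogonal, or odd for $G$ symplectic. Call the other integers \emph{orthogonal}. The \emph{color} of a symplectic $i$ is $\dim\ker x^i \bmod 2$. For $a\in\{0,1\}$, let $2\Delta_a$ be the sum of the $w_i$ over the symplectic $i\geq1$ of color $a$.

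There is a smallest special orbit $\cO^{\spe}$ whose closure contains $x$, and $2\Delta_1=\dim\cO^{\spe}-\dim\cO_x$; see Section~\ref{Jordan}. The union of all orbits with a given $\cO^{\spe}$ is a \emph{special piece}.

\begin{thrm}\label{Main-2}
Let $x$ and $P$ be arbitrary.
\begin{enumerate}
\item A special piece $\mathcal P$ meets $\mathfrak n_P$ in the empty set or in a variety of pure dimension $\frac12\dim\mathcal P$.
\item Every irreducible component of $X_x^P$ has defect at most $\Delta_1$. For each $x$ this bound is attained for some $P$.
\item If $(*)$ holds, every irreducible component of $X_x^P$ has defect at most $\min(\Delta_0,\Delta_1)$.
\end{enumerate}
\end{thrm}

If all parts of $\lambda$ have the same parity, then $\Delta_1=0$. So (2) contains Li's theorem.

\subsection{Minimum cuts}

Li's proof uses a $\C^*$-action of weight one on the symplectic form. Ours is a dimension count. In Section~\ref{graph} we attach to each irreducible component $Z$ of $X_x^P$ a graph with capacities on its edges, a set of terminal vertices, and a coloring of the vertices by $0$ and $1$. The defect of $Z$ is the total capacity of the edges whose ends have different colors.

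\begin{thrm}\label{Main-3}
The coloring attached to an irreducible component is a minimum cut: no coloring with the same values on the terminals gives a smaller total capacity.
\end{thrm}

A change of color corresponds to a degeneration of nilpotent orbits with transverse slice $\C^{w}/\{\pm1\}$. These are the slices of special pieces studied in \cite{KP89,FJLS}. Fiber products over such slices obey the same dimension estimate as those over smooth varieties. This forces a stratum with a non-minimal cut into the closure of a larger one.

We do not obtain a criterion for an individual pair $(x,P)$ to give a pure dimensional variety. Such a criterion must depend on the order of the $d_j$, and the condition of Theorem~\ref{Main-3} does not characterize the components; see Section~\ref{Examples}. Exceptional groups are not treated.

\subsection{Layout of the paper}

Section~\ref{Pre} stratifies $X_x^P$. Section~\ref{Cuts} proves Theorems~\ref{Main-2} and~\ref{Main-3}, and Section~\ref{Levi} proves Theorem~\ref{Main-1}. Section~\ref{Examples} contains examples.

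\section{Preliminaries on isotropic flags}\label{Pre}

In the proofs $G$ denotes the full isometry group of $V$. For a sequence $\bd$ with $\dim V=2T+c$, let $X_x^{\bd}$ be the variety of isotropic flags $0=F_0\subseteq F_1\subseteq\dots\subseteq F_m$ with
\[
\dim F_j/F_{j-1}=d_j,\qquad xF_j\subseteq F_{j-1},\qquad xF_m^\perp\subseteq F_m .
\]
We allow $d_j=0$. The parabolic subgroups with Levi factor $L$ correspond to the orderings of $\bd$, and $X_x^\bd=X_x^P$, except when $G$ is orthogonal and $c=0$.

In that case $X_x^\bd\cong X_x^P\sqcup X_{x'}^P$, with $x'$ conjugate to $x$ under $\mathrm O(V)$. The two pieces are isomorphic unless $\lambda$ is very even. If $\lambda$ is very even then $\Delta_1=0$, and we shall see that both are Lagrangian. It therefore suffices to study $X_x^\bd$.

Stratification by the Jordan types of subquotients goes back to Spaltenstein \cite{Sp76,Sp82}; see also \cite{He78}. We need the exact dimensions of the strata.

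\subsection{Jordan types}\label{Jordan}

Put
\[
K_i=\ker x\cap\im x^{i-1},\qquad \ell_i=\dim K_i,\qquad n_i=\dim\ker x^i=\ell_1+\dots+\ell_i .
\]
The form $\langle x^{i-1}v,x^{i-1}v'\rangle_i=(v,x^{i-1}v')$ on $K_i$ has radical $K_{i+1}$. On $W_i=K_i/K_{i+1}$ it is $\epsilon_i$-symmetric, where $\epsilon_i=-1$ for symplectic $i$ and $\epsilon_i=1$ for orthogonal $i$.

The following facts are standard \cite{CM93}. An $\mathfrak{sl}_2$-triple $(x,h,y)$ gives a decomposition $V=\bigoplus W_i\otimes J_i$, with $J_i$ a Jordan block of size $i$. The centralizer $G_x$ is the semidirect product of $\prod G(W_i)$ and a connected unipotent group, and the latter permutes the triples through $x$ transitively. Moreover
\begin{equation}\label{cent}
\dim G_x=\tfrac12\sum\ell_i^2-\tfrac{\epsilon_1}2\,\#\{\text{odd parts of }\lambda\}.
\end{equation}

Let $I$ be a set of symplectic indices with $w_i>0$. The \emph{flip} $\lambda[I]$ is obtained by replacing two parts $i,i$ by $i+1,i-1$, for each $i\in I$. This lowers $n_i$ by one for $i\in I$ and leaves the other $n_i$ unchanged. By \eqref{cent},
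\begin{equation}\label{flipdim}
\dim\cO_{\lambda[I]}-\dim\cO_\lambda=\sum_{i\in I}w_i .
\end{equation}

The color of $i$ is the parity of the number of odd parts below $i$ if $G$ is orthogonal, and of even parts above $i$ if $G$ is symplectic. So the criterion of \cite[\S6.3]{CM93} says that $\lambda$ is special if and only if $\Delta_1=0$.

Let $I$ consist of all $i$ of color $1$ with $w_i>0$. Then $\lambda[I]$ is special. Suppose that $\nu\ge\lambda$ and $n_i(\nu)=n_i(\lambda)$ for some $i\in I$. Since $w_i=2n_i-n_{i-1}-n_{i+1}$, the partition $\nu$ has a part $i$, and so it is not special. Hence $\cO_{\lambda[I]}=\cO^{\spe}$.

\subsection{Steps}

Let $F\subseteq\ker x$ be isotropic of dimension $d$, and let $Q\subseteq G$ be its stabilizer. Let $\bar x$ be the operator induced on $\bar V=F^\perp/F$, and let $\mu$ be its Jordan type. A bar will mark the data attached to $\bar x$.

Consider the image of $F\cap K_i$ in $W_i$. Let $s_i$ be the rank of the form on this image, and $r_i$ the dimension of its radical. Put $u_i=w_i-2r_i-s_i\ge0$. The isotropy of $F$ means that $s_1=0$. For symplectic $i$, both $s_i$ and $u_i$ are even. We call the collection $(r_i,s_i)_{i\geq1}$ a \emph{step} of size $d=\sum(r_i+s_i)$.

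\begin{lem}\label{step}
The subspaces with a given step form one $G_x$-orbit $Y$. We have $\bar w_i=u_i+2r_{i+1}+s_{i+2}$ and
\[
\dim Y=\dim G/Q-\tfrac12(\dim\cO_\lambda-\dim\cO_\mu)-\tfrac12\sum_{i\geq1} s_{i+1}u_i .
\]
\end{lem}

\begin{proof}
For $i<j$, a linear map $W_i\to W_j$ is the restriction to kernels of a map $\phi:W_i\otimes J_i\to W_j\otimes J_j$ commuting with $x$. The element $\phi-\phi^*\in\g_x$ agrees with $\phi$ on $\ker x$. So $G_x$ induces every automorphism of $\ker x$ that preserves the $K_i$ and their forms. Witt's theorem now gives transitivity. We may therefore assume that
\begin{equation}\label{split}
W_i=(R_i\oplus R_i^*)\perp S_i\perp U_i,\qquad F=\bigoplus(R_i\oplus S_i)\otimes\ker(x|J_i),
\end{equation}
where $R_i,S_i,U_i$ have dimensions $r_i,s_i,u_i$. The formula for $\bar w_i$ follows.

Put $f_i=r_i+s_i$. The orbit fibers over a product of orbits in the Grassmannians of the $W_i$, with affine fibers, and
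\begin{align*}
2\dim Y&=2\sum_{i\le j}f_i(w_j-f_j)-\sum r_i(r_i+\epsilon_i)\\
&=2\sum f_i\ell_i-d^2-\sum(f_i^2+r_i^2+\epsilon_ir_i).
\end{align*}
Put $a_i=\ell_i-\bar\ell_i=2r_i+s_i+s_{i+1}$. By \eqref{cent},
\[
\dim G_x-\dim\bar G_{\bar x}=\sum(a_i\ell_i-\tfrac12a_i^2-\epsilon_ir_i).
\]
We also have
\[
\sum(a_i-2f_i)\ell_i=\sum s_{i+1}w_i,\qquad
\tfrac12\sum a_i^2=\sum\big(f_i^2+r_i^2+(2r_i+s_i)s_{i+1}\big).
\]
Hence $\dim G_x-\dim\bar G_{\bar x}-d^2-2\dim Y=\sum s_{i+1}u_i$. The lemma follows, since $\dim G=\dim\bar G+d^2+2\dim G/Q$.
\end{proof}

A step of size $d$ can be viewed as $d$ \emph{moves}, made on distinct parts of $\lambda$. The move $\mathsf r_i$ replaces $i,i$ by $i-1,i-1$, and the move $\mathsf s_i$ replaces $i$ by $i-2$. For symplectic $i$, the moves $\mathsf s_i$ in a step come in pairs.

Call a step \emph{reduced} if $\min(s_{i+1},u_i)\le1$ for all $i\ge1$. Let $Y(\lambda,\mu)$ be the variety of all $F$ for which $\bar x$ has type $\mu$.

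\begin{lem}\label{reduced}
If $Y(\lambda,\mu)$ is nonempty, it contains exactly one reduced orbit, and this orbit is dense. Its step satisfies
\begin{align*}
u_i/2&=\max\big(0,\lceil(\bar\ell_i-\ell_{i+1})/2\rceil\big)&&(i\text{ symplectic}),\\
s_{i+1}/2&=\max\big(0,\lceil(\ell_{i+1}-\bar\ell_i)/2\rceil\big)&&(i\text{ orthogonal}).
\end{align*}
\end{lem}

\begin{proof}
Suppose that $s_{i+1},u_i\ge2$. Take a hyperbolic pair $a,a^*\in S_{i+1}$ and a nonzero isotropic $b\in U_i$. Deform $F$ by replacing $a^*$ with $a^*+tb$. This raises $r_i$ and $r_{i+1}$ by one, lowers $s_{i+1}$ and $u_i$ by two, and preserves $\mu$. So the reduced orbits are dense.

We have $u_i-s_{i+1}=\bar\ell_i-\ell_{i+1}$. In a reduced step, this identity and the parity conditions give the displayed formulas, and they determine the step.
\end{proof}

\subsection{Strata}

For a flag in $X_x^\bd$, let $x^{(j)}$ be the operator induced on $V^{(j)}=F_j^\perp/F_j$, and let $\lambda^{(j)}$ be its type. The subspaces $F_j/F_{j-1}\subseteq\ker x^{(j-1)}$ define $m$ steps leading from $\lambda^{(0)}=\lambda$ to $\lambda^{(m)}=1^c$.

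A \emph{stratum} is the locus with a given sequence of steps. Every such sequence occurs. The stratum is a tower of fibrations whose fibers are the orbits of Lemma~\ref{step}. It is therefore pure dimensional, of defect
\begin{equation}\label{defect}
\tfrac12\sum_{j,i}s^{(j)}_{i+1}u^{(j)}_i .
\end{equation}
Call a stratum \emph{reduced} if all its steps are reduced. By Lemma~\ref{reduced}, each sequence $(\lambda^{(j)})$ that occurs has one reduced stratum, which is dense among the flags with these Jordan types. So the generic point of every irreducible component lies in a reduced stratum.

\section{Flips and minimum cuts}\label{Cuts}

\subsection{The graph of a reduced stratum}\label{graph}

The vertices are the pairs $(j,i)$ with $0\le j\le m$ and $i$ symplectic. We call $j$ the \emph{level}. The $j$-th step contributes
\begin{itemize}
\item a \emph{vertical} edge from $(j-1,i)$ to $(j,i)$, of capacity $u_i^{(j)}/2$, for $i\ge1$;
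\item a \emph{slanted} edge from $(j-1,i)$ to $(j,i-2)$, of capacity $s_i^{(j)}/2$, for $i\ge2$.
\end{itemize}
Edges of capacity zero are discarded. For $i\ge1$, the edges from $(j,i)$ to the levels $j+1$ and $j-1$ have total capacities
\begin{equation}\label{balance}
w_i^{(j)}/2-r_i^{(j+1)}\qquad\text{and}\qquad w_i^{(j)}/2-r_{i+1}^{(j)},
\end{equation}
respectively, whenever these levels exist.

A vertex with $j=m$ or $i=0$ is an \emph{exit}. The \emph{terminals} are the exits and the vertices of level $0$. Give $(j,i)$ the color $\alpha(j,i)=n_i(\lambda^{(j)})\bmod2$. An exit lying on an edge has color $0$.

For any coloring $\alpha'$, call an edge \emph{mixed} if its ends have different colors, and let $E(\alpha')$ be the total capacity of the mixed edges. When no coloring is named, we mean $\alpha$.

The formula $\ell_i-\bar\ell_i=2r_i+s_i+s_{i+1}$ gives, for symplectic $i$,
\[
n_i-\bar n_i\equiv s_{i+1},\qquad n_i-\bar n_{i-2}\equiv u_{i-1}\pmod 2 .
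\]
Since the steps are reduced, a vertical edge has $s_{i+1}\le1$ and a slanted edge has $u_{i-1}\le1$. Equality holds exactly when the edge is mixed. By \eqref{defect}, \emph{the defect of the stratum is $E(\alpha)$.}

Let $\Omega$ be a set of vertices of one color that contains no exit. Put $I_j=\{i\mid(j,i)\in\Omega\}$, and let $\alpha^\Omega$ be the coloring obtained by changing $\alpha$ on $\Omega$. An edge is \emph{blocked} if it is not mixed and has exactly one end in $\Omega$.

Call $\Omega$ \emph{admissible} if, for each $(j,i)\in\Omega$, the blocked edges from $(j,i)$ to level $j+1$ have total capacity less than $w_i^{(j)}/2$, and the same holds for those to level $j-1$.

\begin{prop}\label{flip}
Let $\Omega$ be admissible, and put $\cO'=\cO_{\lambda[I_0]}$. At every point of the stratum, the local dimension of $\pi^{-1}(\overline{\cO'})$ is at least
\[
\dim G/P+\tfrac12\dim\cO'-E(\alpha^\Omega).
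\]
\end{prop}

We prove this by deforming each step separately and then gluing.

\subsection{The standard branch}

Let $I$ be as in Section~\ref{Jordan}. The Slodowy slice $S=x+\ker\operatorname{ad}y$ contains
\[
\Sigma=x+\prod_{i\in I}\{q\in\mathfrak{sp}(W_i)\mid\operatorname{rank}q\le1\}\cong\prod_{i\in I}W_i/\{\pm1\}.
\]
By the Clebsch--Gordan formula, the points of $\Sigma$ with all components nonzero have type $\lambda[I]$. By \eqref{flipdim}, $\Sigma$ is an irreducible component of $S\cap\overline{\cO}_{\lambda[I]}$.

It thus determines an analytic branch of $\overline{\cO}_{\lambda[I]}$ at $x$, isomorphic to the product of $\Sigma$ and a smooth germ. We call it the \emph{standard branch}. It is a quotient of a smooth germ by a finite group. It does not depend on the triple, because a connected group fixing $x$ preserves every branch.

Call a grading of $V$ \emph{adapted} to $x$ if it is defined by $h+\gamma$, where $\gamma$ lies in $\prod_{i\text{ symplectic}}\mathfrak{sp}(W_i)$ and is semisimple with eigenvalues $\pm1$ on each of these $W_i$. Then $x\in\g_2$. Jordan chains of orthogonal length are centered in degree $0$, and those of symplectic length in degree $\pm1$. For symplectic $i\ge1$, the map $x^i:V_{-i}\to V_i$ has corank $w_i/2$.

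\begin{lem}\label{branch}
Let $x_t$ be a holomorphic curve in $\g_2$ with $x_0=x$. Suppose that, for small $t\ne0$, the corank of $x_t^i:V_{-i}\to V_i$ is $w_i/2-1$ for $i\in I$, and is $w_i/2$ for the other symplectic $i\ge1$. Then $x_t$ has type $\lambda[I]$ and lies in the standard branch.
\end{lem}

\begin{proof}
We have $\g_2=[\g_0,x]\oplus(\ker\operatorname{ad}y)_2$. On $\ker\operatorname{ad}y$ the $h$-weights are at most $0$ and the $\gamma$-weights are at most $2$. So the second summand is the part of $\gamma$-weight $2$ in $\prod\mathfrak{sp}(W_i)$.

Hence $x_t=g_t\cdot(x+q(t))$, where $g_t$ preserves the grading, $g_0=1$, and $q=(q_i)$ lies in this summand. On $W_i\otimes J_i$ we have $(x+q)^i=iq_ix^{i-1}$, since $q^2=0$. On the other summands of $V$, the map $V_{-i}\to V_i$ remains bijective. So the corank in question is $w_i/2-\operatorname{rank}q_i$. It follows that $q_i$ has rank one for $i\in I$ and vanishes otherwise.
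\end{proof}

\begin{lem}\label{curve}
Let $\Omega$ be admissible, and let $(x,F)$ be a pair realizing the $j$-th step. There is a holomorphic curve $(x_t,F_t)$ through $(x,F)$, with $F_t\subseteq\ker x_t$ isotropic, such that $x_t$ and $\bar x_t$ have types $\lambda^{(j-1)}[I_{j-1}]$ and $\lambda^{(j)}[I_j]$ for small $t\neq0$. Both lie in the standard branches.
\end{lem}

Here $F_t^\perp/F_t$ is identified with $F^\perp/F$ by a holomorphic family of isometries starting at the identity. The choice of this family does not matter.

\begin{proof}
\emph{A chain of quadratic spaces.} Put $F$ in the form \eqref{split}. Choose $\gamma$ preserving its summands, with weight $1$ on $R_i$ for symplectic $i$. Then $F$ is graded and lies in degrees $\ge0$, and the induced grading of $\bar V$ is adapted to $\bar x$.

Let $\eta\in\{0,1\}$ be the smallest symplectic index. Give $A=V_{-\eta}$ the symmetric form $\beta(v,v')=(x^\eta v,v')$. For symplectic $i$, a power of $x$ embeds $V_{-i}$ and $V_{-i}\cap F^\perp$ in $A$. Call the images $A_i$ and $\bar A_i$. They form a chain
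\[
A=A_\eta\supseteq\bar A_\eta\supseteq A_{\eta+2}\supseteq\bar A_{\eta+2}\supseteq\cdots .
\]
For $i\ge1$, the coranks of $\beta$ on $A_i$ and $\bar A_i$ are those of $x^i:V_{-i}\to V_i$ and $\bar x^i:\bar V_{-i}\to\bar V_i$. Identify $A_i$ with the vertex $(j-1,i)$ and $\bar A_i$ with $(j,i)$. Then every edge joins consecutive members of the chain.

Jordan chains compatible with \eqref{split} and $\gamma$ give a basis of $A$ compatible with all members. We may choose it to consist of anisotropic vectors, hyperbolic pairs and vectors in the radical of $A$, all mutually orthogonal. The radical of each member is then spanned by basis vectors. Inspection of \eqref{split} gives the following.
\begin{itemize}
\item[(a)] Each edge has a basis vector lying in the radicals of its two ends and of no other member. It comes from the part of weight $-1$ in $U_i$ or $S_i$.
\item[(b)] Let $i\ge1$ be symplectic. If $r_i>0$, a basis vector from $R_i^*$ lies in the radical of $A_i$ only. If $r_{i+1}>0$, a basis vector from $R_{i+1}$ lies in the radical of $\bar A_i$ only.
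\item[(c)] Each mixed edge has an anisotropic basis vector lying in its larger end but not in its smaller end. It comes from the line $S_{i+1}$ or $U_{i-1}$.
\end{itemize}

\emph{Deforming the form.} We construct forms $\beta_t$ whose corank drops by one on the members in $\Omega$ and is constant on the others.

Consider a maximal string of members in $\Omega$ joined by edges. Choose a vector as in (a) for each unblocked edge with an end in the string. For each member of the string, also choose a vector as in (b) if there is one. Let $\varphi$ be the sum of the coordinate functions of the chosen vectors.

By admissibility and \eqref{balance}, $\varphi$ is nonzero on the radical of every member of the string. It vanishes on the radicals of all other members, except those joined to the string by a mixed edge.

If a mixed edge joins the string to a larger member, let $e$ be its vector from (c), normalized by $\beta(e,e)=1$, and let $\psi$ be its coordinate function. Otherwise put $\psi=0$. If a mixed edge joins the string to a smaller member, define $e'$ and $\psi'$ in the same way. Put
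\[
\beta_t=\beta+\big[(\psi+t\varphi)^2-\psi^2\big]+\big[(\psi'+\sqrt{-1}\,t\varphi)^2-\psi'^2\big],
\]
omitting the second bracket if there is no $e'$.

On a member containing $e$, a shear in the direction $e$ removes the first bracket. On any other member that bracket equals $t^2\varphi^2$. Similarly, the second bracket can be removed on members containing $e'$, and equals $-t^2\varphi^2$ on the others. Thus on every member $\beta_t$ is congruent to $\beta$ or to $\beta+t^2\varphi^2$. It is congruent to the latter on the string, and to the former beyond a mixed edge.

For small $t\ne0$, adding $t^2\varphi^2$ lowers the corank by one if $\varphi$ is nonzero on the radical, and preserves it otherwise. So the corank drops exactly on the string. Different strings involve different orthogonal summands of the chain, so we may add their deformations.

\emph{Recovering $x_t$ and $F_t$.} If $\eta=1$, replace $x:V_{-1}\to V_1$ by the map defined by $\beta_t$. Keep the rest of $x$, and keep $F$, which lies in positive degrees.

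If $\eta=0$, replace the form on $V_0$ by $\beta_t$. Replace $x:V_0\to V_2$ by minus the new adjoint of $x:V_{-2}\to V_0$, and replace $F\cap V_0$ by the $\beta_t$-orthogonal complement of $\bar A_0$. This complement is killed by $x_t$, since $\bar A_0\supseteq A_2$. It is isotropic, since $\bar A_0$ is an exit and its corank has not changed. Transport everything back to the original form by a family of graded isometries.

In both cases Lemma~\ref{branch} applies to $x_t$ and $\bar x_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flip}]
Let $\cO_j'$ be the orbit of type $\nu^j=\lambda^{(j)}[I_j]$. By Lemma~\ref{curve}, the sequence $(\nu^j)$ defines a nonempty reduced stratum, whose coloring is $\alpha^\Omega$. A flip can only lower $\ell_i$ for symplectic $i$ and raise $\ell_i$ for orthogonal $i$. By Lemma~\ref{reduced}, no capacity increases. So the defect $\delta'$ of the new stratum is at most $E(\alpha^\Omega)$.

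Fix a point of the given stratum, and let $G_j$ be the isometry group of its space $V^{(j)}$. Let $\mathcal Z_j$ be the variety of triples $(z,F,\phi)$, where $z\in\g_{j-1}=\operatorname{Lie}G_{j-1}$, the subspace $F\subseteq\ker z$ is isotropic of dimension $d_j$, and $\phi:F^\perp/F\to V^{(j)}$ is an isometry. It maps to $\g_{j-1}$ and to $\g_j$. The variety
\[
\mathcal Z_1\times_{\g_1}\mathcal Z_2\times_{\g_2}\dots\times_{\g_{m-1}}\mathcal Z_m\times_{\g_m}\{0\}
\]
is a principal $G_1\times\dots\times G_m$-bundle over $T^*(G/P)$. Our point gives a base point in each $\mathcal Z_j$.

The preimage $\mathcal Z_j'$ of $\cO'_{j-1}\times\cO'_j$ has pure dimension
\[
\dim\cO'_{j-1}+\dim Y(\nu^{j-1},\nu^j)+\dim G_j .
\]
Choose a branch $B_j$ of its closure at the base point that contains the curve of Lemma~\ref{curve}. Let $M_j$ be the standard branch of $\overline{\cO'_j}$ at $x^{(j)}$. Then $B_j$ maps into $M_{j-1}\times M_j$. Indeed, it maps into a single branch on each side, and distinct branches meet only outside the open orbit.

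Pull $B_j$ back along the finite smooth covers $\widetilde M_{j-1}\to M_{j-1}$ and $\widetilde M_j\to M_j$. This does not change its dimension. In the product of the pulled-back germs, agreement of the two maps to $\widetilde M_j$ is expressed by $\dim\cO'_j$ equations. The locus where all these maps agree is finite over the fiber product of the $B_j$. Since $\cO'_m=\{0\}$, the local dimension of $\pi^{-1}(\overline{\cO'})$ is therefore at least
\begin{align*}
\sum_{j=1}^m(\dim\mathcal Z_j'-\dim G_j)-\sum_{j=1}^{m-1}\dim\cO'_j
&=\dim\cO'+\sum_{j=1}^m\dim Y(\nu^{j-1},\nu^j)\\
&=\dim G/P+\tfrac12\dim\cO'-\delta'.\qedhere
\end{align*}
\end{proof}

We also need to know which edges can reach an exit.

\begin{lem}\label{exits}
If $G$ is symplectic, the edges at exits have total capacity at most $c/2$. If $G$ is orthogonal, they are the slanted edges from the vertices $(j-1,2)$, and each satisfies $s_2^{(j)}\le T-\lfloor c/2\rfloor$. In particular, under $(*)$ no edge reaches an exit.
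\end{lem}

\begin{proof}
The symplectic case and the description of the edges follow from \eqref{balance} and $\lambda^{(m)}=1^c$. In the orthogonal case, $s_2^{(j)}>0$ forces $u_1^{(j)}\le1$. Each move other than $\mathsf s_2$ creates at most two parts $1$, so $c\le1+2(T-s_2^{(j)})$. This is the stated bound. Under $(*)$ it gives $s_2^{(j)}\le1$, whereas $s_2^{(j)}$ is even.
\end{proof}

\subsection{The proof of Theorems~\ref{Main-2} and~\ref{Main-3}}

We begin with Theorem~\ref{Main-3}. Let $Z$ be a component, and use the graph of the stratum containing its generic point. Suppose that $\alpha'$ agrees with $\alpha$ on the terminals and $E(\alpha')<E(\alpha)$. Edge by edge one checks that
\[
E(\max(\alpha,\alpha'))+E(\min(\alpha,\alpha'))\le E(\alpha)+E(\alpha').
\]
So $E(\alpha^\Omega)<E(\alpha)$ for some finite set $\Omega$ of non-terminal vertices of one color. Take $\Omega$ minimal with this property.

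Then $\Omega$ is admissible. Otherwise some $(j,i)\in\Omega$ has blocked edges of total capacity $w_i^{(j)}/2$ on one side. Removing this vertex from $\Omega$ saves that amount and, by \eqref{balance}, costs at most that amount on the other side. This contradicts minimality.

Now $I_0=\emptyset$, and $\pi^{-1}(\cO_x)$ is a bundle over $\cO_x$ with fiber $X_x^\bd$. By Proposition~\ref{flip}, $X_x^\bd$ has dimension greater than $D-E(\alpha)=\dim Z$ at a general point of $Z$. This is impossible, and Theorem~\ref{Main-3} is proved.

For Theorem~\ref{Main-2}(1), take any reduced stratum over $x\in\mathcal P$. Let $\Omega$ consist of all vertices of color $1$ with $w_i^{(j)}>0$. No edge is blocked, $E(\alpha^\Omega)=0$, and $\cO'=\cO^{\spe}$. The piece $\mathcal P$ is open in $\overline{\cO^{\spe}}$, and the reduced strata are dense. So $\pi^{-1}(\mathcal P)$ has local dimension at least $\dim G/P+\frac12\dim\mathcal P$ everywhere. The opposite inequality follows from \eqref{defect}. Since $\pi^{-1}(\mathcal P)$ is a bundle over $G/P$ with fiber $\mathcal P\cap\mathfrak n_P$, this proves (1).

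Giving all non-terminal vertices color $0$ produces a cut of capacity at most $\Delta_1$. Under $(*)$, giving them all color $1$ produces a cut of capacity at most $\Delta_0$, by Lemma~\ref{exits}. So Theorem~\ref{Main-3} gives the bounds in (2) and (3). To attain $\Delta_1$, we choose $\bd$ so that there is only one stratum.

If $G$ is orthogonal, take each $d_j$ as large as possible, until $\dim V^{(j)}\le1$. Each step must then make as many moves $\mathsf r_1$ as possible, and a move $\mathsf s_i$ on every part $i\ge2$. In step $j$ we have $s_2=w_{2j}$ and $u_i=0$ for $i\geq2$, while $u_1\in\{0,1\}$ is the color of $2j$ for $\lambda$. The defect is $\Delta_1$.

If $G$ is symplectic, choose $m$ with $x^{2m+1}=0$. Step $j$ must remove all parts larger than $2k-1$, where $k=m+1-j$. Take each $d_j$ as small as this allows. The step must then apply $\mathsf s_{2k+1}$ to every part $2k+1$, apply $\mathsf r_{2k}$ as often as possible, and apply $\mathsf s_{2k}$ to the remaining part $2k$ if there is one. So $u_{2k}=0$ and $u_{2k-1}=w_{2k-1}$, while $s_{2k}\in\{0,1\}$ is the color of $2k-1$ for $\lambda$. The defect is again $\Delta_1$. This completes the proof of Theorem~\ref{Main-2}.

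\section{Levi subgroups}\label{Levi}

The first lemma adapts the Grassmannian bundle argument used by Nakajima for quiver varieties \cite{N98}.

\begin{lem}\label{exchange}
Let $Z$ be a component of $X_x^\bd$, and let $1\le j<m$. Let $\rho\le\min(d_j,d_{j+1})$ be the generic rank of $x$ on $F_{j+1}/F_{j-1}$ along $Z$. Define $\bd'$ by replacing $(d_j,d_{j+1})$ with $(\rho,d_j+d_{j+1}-\rho)$. Then $X_x^{\bd'}$ has a component with the same defect as $Z$.
\end{lem}

\begin{proof}
The locus of rank $\rho$ in $X_x^{\bd'}$ is open, since $\rho$ is the largest possible rank there. The locus of rank $\rho$ in $X_x^{\bd}$ maps onto it, by replacing $F_j$ with $F_{j-1}+xF_{j+1}$. This is a Grassmannian bundle with fibers of dimension $(d_j-\rho)(d_{j+1}-\rho)$, which is also the difference of the dimensions of the two flag varieties. A dense open subset of $Z$ is a component of the source, so its image is a component of the target.
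\end{proof}

\begin{prop}\label{Levibound}
For every $j_0$, each component of $X_x^\bd$ has defect at most $\kappa+\sum_{j\ne j_0}\lfloor d_j/2\rfloor$. Here $\kappa=c/2$ if $G$ is symplectic, and $\kappa=\max\big(0,\big\lfloor\tfrac12(T-\lfloor c/2\rfloor)\big\rfloor\big)$ if $G$ is orthogonal.
\end{prop}

\begin{proof}
Apply Lemma~\ref{exchange} for $j=j_0,\dots,m-1$ in turn. This moves the chosen block to the end, preserves $T$ and $c$, and enlarges no other block. So we may assume that $j_0=m$.

Give each non-terminal vertex $(j,i)$ the color of $(0,i)$. In a step $j<m$ only slanted edges can be mixed, and their total capacity is at most $\lfloor d_j/2\rfloor$. The last step contributes at most $\kappa$, by Lemma~\ref{exits}. Now apply Theorem~\ref{Main-3}.
\end{proof}

\subsection{The cases \textup{(i)--(vi)}}\label{good}

In case (i) there are no slanted edges and no edges at exits. The coloring just used shows that every component has defect $0$.

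In case (ii) we have $\kappa=0$. So Proposition~\ref{Levibound} gives defect $0$ unless $\bd=(2,2)$. For $\bd=(2,2)$ the second step has no edges. A positive minimum cut then requires a vertex $(1,i)$ joined to both $(0,i)$ and $(0,i+2)$, and these two must have different colors. In that event the first step is $\mathsf s_{i+2}\mathsf s_{i+2}$ and $w_{i+1}$ is odd. Hence $\lambda^{(1)}$ has at least four parts $i$ and a part $i+1$. The last step must alter all five, but two moves alter at most four. So the defect is $0$.

In case (iii), the only non-special partition that can occur is $(3,2,2,1)$, with $\bd=(2,2)$. Its first step must be $\mathsf s_3\mathsf r_2$, and the defect is $0$. The special partitions are covered by Theorem~\ref{Main-2}(2).

In case (iv) there is at most one reduced stratum, so $X_x^\bd$ is pure dimensional. The same is true in case (v) for the order $(k,1)$, where $\lambda^{(1)}=(1,1)$. For the order $(1,k)$, all parts of $\lambda^{(1)}$ are at most $2$. If $\lambda$ has a larger part, the first move is forced and there is again at most one reduced stratum. Otherwise $\lambda$ is special.

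In case (vi) there are no slanted edges, and only the path $(0,1),(1,1),(2,1)$ can join two terminals. If $n_1$ is even, the minimum cut is $0$. If $n_1$ is odd, it is $\frac12\min(u_1^{(1)},u_1^{(2)})$. For a single move, $u_1$ is the smaller of the multiplicities of $1$ before and after the move. One of the two moves is $\mathsf s_2$, because the color changes along the path, and this move preserves the multiplicity of $1$. So every component has defect $\frac12\min(w_1,c)$, and $X_x^\bd$ is pure dimensional.

\subsection{Fibers that are not pure dimensional}\label{bad}

Assume that none of (i)--(vi) holds. We find an ordering of $\bd$, a partition $\lambda$, a stratum, and a nonempty open subset $U$ of $X_x^\bd$ that meets only strata of larger defect. Then $X_x^\bd$ is not pure dimensional.

We describe a stratum by a list of moves, to be cut into consecutive steps of sizes $d_1,\dots,d_m$. A power denotes repetition. Defects are computed by \eqref{defect}.

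It suffices to treat a subsequence of $\bd$. Indeed, suppose that we add $2e$ parts $1$ to $\lambda$ and a first block of size $e$ to $\bd$. The open set $F_1\cap K_2=0$ then consists of the flags with first step $\mathsf r_1^e$. It is a bundle over a smooth variety of pure dimension, whose fiber is the original variety.

\medskip\noindent
\emph{Case 1: $G$ is symplectic and $c>0$.} Here $m\ge2$ and $T\ge3$. Take $\lambda=(2^3,1^{c+2T-6})$. The stratum $\mathsf r_1^{T-2}\mathsf s_2\mathsf r_2$ has defect $c/2-1$. Let $U$ be defined by $xF_m\ne0$.

To see that $U$ is nonempty, split off a summand of type $(2,2)$ containing an isotropic block $\langle v,xv\rangle$. Put $xv$ in $F_1$ and $v$ in $F_2$. On the complement, which has type $(2,1,\dots,1)$, take any isotropic flag of the remaining sizes whose first nonzero term contains $\im x$.

Now consider a stratum of defect less than $c/2$. Some move $\mathsf s_2$ occurs, and it must have $u_1<c$. Only $\mathsf r_2$ creates parts $1$, and it occurs at most once. So it does occur, no earlier than $\mathsf s_2$, and no later step contains $\mathsf r_1$. Hence $\mathsf r_2$ is in the last step.

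In each earlier step, $\ker\bar x$ is the image of $\ker x\cap F^\perp$, since both have dimension $\ell_1-2r_1-s_2$. By induction $F_m\subseteq\ker x$. So the stratum misses $U$.

\medskip\noindent
\emph{Case 2: $G$ is symplectic and $c=0$.} At least two blocks exceed $1$, and $\bd\ne(2,2)$. Order $\bd$ so that $d_1,d_2\ge2$ and $T-d_1\ge3$. Take $\lambda=(3,3,2,1^{2T-8})$. The stratum $\mathsf r_3\mathsf r_1^{T-4}\mathsf s_2^3$ has defect $0$. Let $U$ be defined by $\dim xF_2\ge2$.

To see that $U$ is nonempty, split off a summand of type $(3,3,1,1)$. In it take $F_1=K_3$, and let $F_2/F_1$ be a Lagrangian transverse to the image of $\ker x$. Treat the complement as in Case 1.

On $U$, the space $xF_2\subseteq F_1\cap K_2$ is isotropic for $\langle\,,\rangle_2$, because $F_2$ is isotropic and $x$-stable. Since $w_2=1$, it lies in $K_3$, and so it equals $K_3$. The first step therefore has $s_3=2$. Either $u_2=1$, or $s_2=1$ and $u_1=2(T-d_1-1)>0$. In both cases the defect is positive.

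\medskip\noindent
\emph{Case 3: $G$ is orthogonal, $c>0$ and $c\ge2T-2$.} The hypothesis on $\bd$ is that of Case 2. We use the column removal of Kraft and Procesi \cite{KP82}.

The partition of Case 2 has $2T-5\le c$ parts. Add a first column of length $c$ to obtain an orthogonal partition $\lambda$. Then $\dim\ker x=c$, and $V'=\im x$ is a symplectic space of dimension $2T$ for the form $\langle xv,v'\rangle=(v,v')$. The type of $x|V'$ is the partition of Case 2.

For a flag in $X_x^\bd$ we have $\dim xF_m^\perp\ge T$. So $F_m=xF_m^\perp$, which is Lagrangian in $V'$. Conversely, an $x$-stable Lagrangian $F\subseteq V'$ satisfies $F^\perp=x^{-1}F\supseteq F$ in $V$. Hence $X_x^\bd\cong X^\bd_{x|V'}$, which is not pure dimensional.

\medskip\noindent
\emph{Case 4: $G$ is orthogonal and $c=0$.} Put a largest block last. Then $d_m\ge2$, $T-d_m\ge2$ and $T-d_1\ge3$. Take $\lambda=(3,2,2,1^{2T-7})$. The stratum $\mathsf r_2\mathsf s_3\mathsf r_1^{T-2}$ has defect $0$. Let $U$ be defined by $x^{(m-1)}\ne0$. It contains the stratum $\mathsf s_3\mathsf r_1^{T-3}\mathsf s_2^2$.

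All parts of $\lambda^{(m-1)}$ are at most $2$, and no available move creates a part $2$. On $U$, the two parts $2$ therefore survive the first $m-1$ steps. One of these steps has $s_3=1$ and $u_2=2$, so the defect is positive.

\medskip\noindent
\emph{Case 5: $G$ is orthogonal and $0<c\le2k-3$, where $k=\max d_j$.} Use a subsequence $(e,k)$. Write $c=1+2\rho+\sigma$ with $\sigma\in\{0,1\}$, and put $b=k-2-\rho-\sigma\ge0$. For
\[
\mu=(3^\sigma,2^{2\rho+2},1^{2b+1}),
\]
the step $\mathsf r_1^b\mathsf r_2^\rho\mathsf s_2^2\mathsf s_3^\sigma$ is reduced, has size $k$ and ends at $1^c$. So the variety for $\mu$ and $(k)$ has pure defect $1$.

Add $2e$ parts $1$ to $\mu$ to obtain $\lambda$. The open set $U$ defined by $F_1\cap K_2=0$ has pure defect $1$. The stratum $\mathsf r_1^{e-1}\mathsf r_2^{\rho+1}\mathsf r_1^{b+2}\mathsf s_3^\sigma$ has defect $0$.

\medskip\noindent
\emph{Case 6: $G$ is orthogonal and $2k-3<c\le2T-3$, where $k=\max d_j\ge2$.} Here $c\geq3$. Starting with $k$, add blocks $e_1,\dots,e_p$ until $c\le2(k+T')-3$ first holds, where $T'=\sum e_i$. We use the sequence $(k,e_1,\dots,e_p)$.

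Minimality of $p$ and $e_p\le k$ give $c\ge2T'-2$. Together with $c\ge3$, this gives $c\ge T'+1$. So we can write
\[
2(k+T')-3-c=2b+\sigma,\qquad 0\le b\le k-2,\quad 0\le\sigma\le T'.
\]
Put $a=k-1-b+T'-\sigma\ge1$, and take $\lambda=(3^\sigma,2^{2a},1^{2b+1})$. The stratum $\mathsf r_1^b\mathsf r_2^a\mathsf s_3^\sigma\mathsf r_1$ has defect $0$.

Let $U$ be the locus where the first step has $r_1=b$ and $s_2>0$. It is open, because it says that $\dim(F_1\cap K_2)$ is minimal and that $\langle\,,\rangle_2$ is nonzero on this intersection. It contains the stratum $\mathsf r_1^b\mathsf s_2^2\mathsf r_2^{a-1}\mathsf s_3^\sigma$. On $U$ the first step has $u_1=1$, so the defect is positive.

\subsection{The proof of Theorem~\ref{Main-1}}

Section~\ref{good} proves both sufficiency statements. The six cases of Section~\ref{bad} cover every $L$ outside (i)--(vi). It remains to find a non-Lagrangian fiber when one of (iv)--(vi) holds but none of (i)--(iii) does.

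If $G$ is symplectic, then $c>0$. For $\lambda=(2,1,\dots,1)$ the variety is nonempty of defect $c/2$, by \eqref{defect} in case (iv) and by Section~\ref{good} in case (vi).

If $G$ is orthogonal and $\bd=(k)$, then $0<c\le2k-3$. The partition $\mu$ of Case 5 gives defect $1$.

In the remaining case, $c=0$ and $\bd=(1,k)$ with $k\ge3$. For $\lambda=(3,2,2,1^{2k-5})$ the only stratum is $\mathsf s_3\mathsf r_1^{k-2}\mathsf s_2^2$, and it has defect $1$. This completes the proof.

\section{Examples}\label{Examples}

\subsection{Non-adjacent parts}\label{ex-update}

The update in the arXiv version of \cite{Li20}, quoted in \cite{WW26}, states that $X_x^P$ is pure dimensional whenever $w_iw_{i+1}=0$ for all $i$. Take $G=\mathrm{SO}_{11}$, $\lambda=(4,4,1,1,1)$ and $\bd=(1,2,2)$. The open set $F_1\cap K_2=0$ is the single stratum $\mathsf r_1\mathsf s_4^2\mathsf s_2^2$, of defect $1$. The stratum $\mathsf r_4\mathsf s_3^2\mathsf r_1^2$ has defect $0$. So $X_x^P$ is not pure dimensional.

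The argument in \cite{Li20} needs the support of $(w_i)$ to lie on one side of a bipartition of the Dynkin graph. In type $A$ this is the parity condition, so the theorem for even and odd partitions is not affected.

\subsection{The order of the blocks}

Take $G=\mathrm{SO}_7$ and $\lambda=(2,2,1,1,1)$. For $\bd=(1,2)$ the variety is not pure dimensional, by Case 5. For $\bd=(2,1)$ we must have $\lambda^{(1)}=1^3$. The only reduced stratum is then $\mathsf r_1\mathsf r_2\mathsf r_1$, and the variety is Lagrangian. The two parabolic subgroups have conjugate Levi factors.

\subsection{A minimum cut that gives no component}

Take $G=\mathrm{Sp}_{10}$, $\lambda=(3,3,2,1,1)$ and $\bd=(3,1,1)$. Here $\Delta_0=\Delta_1=1$, but the variety is Lagrangian by Theorem~\ref{Main-1}(ii).

The reduced stratum $\mathsf s_3^2\mathsf s_2\mathsf r_1^2$ has defect $1$, so it lies in the union of larger components. In its graph, the vertex $(1,1)$ is joined by edges of capacity $1$ to the terminals $(0,1)$ and $(0,3)$, which have different colors. Its coloring is therefore a minimum cut. Thus the converse of Theorem~\ref{Main-3} fails.

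\end{document}
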